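\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathbf F}\newcommand{\K}{\mathbf K}\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\Sg}{\mathbf S}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\fac}{\preccurlyeq}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\ev}{ev}

\title[Lifting Factorizations and the Degree Bound]{Lifting Factorizations and the Degree Bound for Hyperfields and Idylls}
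\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gunn proved that the multiplicity of a root over a tropical extension can be read from an initial form. He deduced that over a stringent hyperfield the multiplicities of a polynomial add up to at most its degree. We bring both results to a sharp form.

First, we extend the multiplicity formula and its lifting theorem from linear factors to all divisors whose coefficients lie on their Newton polygon. For no other divisor with nonzero constant term does such a formula exist. Second, a hyperfield satisfies the degree bound if and only if it is stringent, which settles a question of Baker and Lorscheid. If roots are counted without multiplicity, the only further examples are the tropical extensions of five explicit hyperfields. Finally, we show that the strongly fused idylls are exactly the tropical extensions of partial fields and of the Krasner and sign hyperfields.
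\end{abstract}
\maketitle

\section{Introduction}
A polynomial over a field has no more roots than its degree. Over a complete valued field, its factorization is governed to a large extent by the edges of its Newton polygon. Baker and Lorscheid \cite{BL} defined multiplicities of roots over hyperfields, where a sum $a\boxplus b$ is a set, and recovered the rules of Descartes and Newton from them. We determine how much of these two classical facts survives in their setting. Here is an example of each kind of problem.

\begin{example}\label{ex:lift}
The tropical real hyperfield has nonzero elements $\pm t^\gamma$ and records the sign and order of a real series. Consider
\[
h=1+x+x^2+tx^3,\qquad f=1+x+x^2+x^3+x^4+tx^5+t^2x^6 .
\]
Both Newton polygons have edges of slopes $0$ and $1$. Reading the signs along these edges gives $1+x+x^2$ and $1+x$ for $h$, and gives $1+x+\dots+x^4$ and $1+x+x^2$ for $f$. Over the sign hyperfield $\Sg$, each edge polynomial of $h$ divides the corresponding one of $f$ twice. Theorem~\ref{thm:mult} will show that $h$ therefore divides $f$ twice.
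\end{example}

\begin{example}
In the quotient hyperfield $\Q_2/(1+4\Z_2)$ we have $1\boxplus1=\{2,-2\}$. So $x^2+2x+1$ factors both as $(x+1)(x+1)$ and as $(x-1)(x-1)$, and its multiplicities add up to $4$. Nevertheless, no polynomial over this hyperfield has more \emph{distinct} roots than its degree. Theorems~\ref{thm:degree} and~\ref{thm:roots} show that the first phenomenon is typical and the second is rare.
\end{example}

\subsection{Structure of the paper and statement of the results}
As in \cite{Gu}, we work with idylls, which include hyperfields and partial fields. Sections~\ref{sec:idylls} and~\ref{sec:factor} contain the definitions. Section~\ref{sec:lift} proves Theorems~\ref{thm:mult} and~\ref{thm:lift}, Section~\ref{sec:hyper} proves Theorems~\ref{thm:degree} and~\ref{thm:roots}, and Section~\ref{sec:beyond} proves Theorem~\ref{thm:fused}.

Let $C$ be a tropical extension of an ordered Abelian group $\Gamma$ by an idyll $B$, with valuation $v$. It need not split, and $\Gamma$ may have any rank. We write $f\fac hg$ for a factorization, and $\mult_hf$ for the number of times that $h$ can be factored out of $f$. For $a\in C^\times$, the \emph{residual polynomial} $\res_af\in B[x]$ is the initial form of $f(ax)$ divided by its lowest term.

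\begin{definition}
A polynomial $h=\sum_{j=0}^dh_jx^j\in C[x]$ with $d\ge1$ is \emph{convex} if every $h_j$ is nonzero and $2v(h_j)\le v(h_{j-1})+v(h_{j+1})$ for $0<j<d$. \emph{Slope representatives} for $h$ are elements $a_1,\dots,a_r\in C^\times$ whose valuations are the distinct values among the $v(h_{j-1}/h_j)$.
\end{definition}

Call $B$ \emph{$n$-whole} if every sum of at most $n$ elements has at least one value in $B$. The whole idylls of \cite{Gu} are the $2$-whole ones, and hyperfields are $n$-whole for all $n$.

\begin{maintheorem}\label{thm:mult}
Let $h\in C[x]$ be convex of degree $d$, with slope representatives $a_1,\dots,a_r$, and let $B$ be $(d+1)$-whole. Then for every nonzero $f\in C[x]$,
\[
\mult^C_hf=\min_{1\le m\le r}\ \mult^B_{\res_{a_m}h}\bigl(\res_{a_m}f\bigr).
\]
\end{maintheorem}

This rests on a version of Hensel's lemma which treats all edges at once and needs no coprimality.

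\begin{maintheorem}\label{thm:lift}
Under the same hypotheses, suppose that $\res_{a_m}f\fac(\res_{a_m}h)\,q_m$ in $B[x]$ for $m=1,\dots,r$. Then there is $g\in C[x]$ with $f\fac hg$ and $\res_{a_m}g=q_m$ for all $m$.
\end{maintheorem}

The case $h=x-a$ gives Theorems~A, B and~C of \cite{Gu}. The range of divisors is the largest possible: if $\Gamma\neq0$ and $h$ has nonzero constant term but is not convex, then the initial forms of $f$ do not determine $\mult_hf$ (Proposition~\ref{prop:sharp}).

\begin{definition}
An idyll satisfies the \emph{degree bound} if $\sum_a\mult_af\le\deg f$ for all nonzero $f$. It satisfies the \emph{root bound} if every nonzero $f$ has at most $\deg f$ distinct roots. A hyperfield is \emph{stringent} if $a\boxplus(-b)$ is a singleton whenever $a\ne b$.
\end{definition}

\begin{maintheorem}\label{thm:degree}
Let $H$ be a hyperfield.
\begin{enumerate}
\item Let $A\subseteq H$ be such that $a\boxplus(-b)$ is a singleton for all distinct $a,b\in A$. Then $\sum_{a\in A}\mult_af\le\deg f$ for every nonzero $f\in H[x]$.
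\item If $H$ is not stringent, then some quadratic over $H$ has total multiplicity at least $4$.
\end{enumerate}
In particular, $H$ satisfies the degree bound if and only if it is stringent.
\end{maintheorem}

\begin{maintheorem}\label{thm:roots}
For a hyperfield $H$ the following are equivalent.
\begin{enumerate}
\item $H$ satisfies the root bound.
\item Every quadratic over $H$ has at most two distinct roots.
\item $H$ is stringent, or $H$ is a tropical extension of an ordered Abelian group (possibly trivial) by one of
\[
\F_q/(\F_q^\times)^2\quad(q=5,7,9),\qquad \Q_2/(1+4\Z_2),\qquad \F_2((t))/(1+t^2\F_2[[t]]).
\]
\end{enumerate}
\end{maintheorem}

Among hyperfields, stringency is equivalent to the strong fusion axiom of Baker and Zhang \cite{BZ}. That axiom makes sense for all idylls, and we classify the idylls which satisfy it.

\begin{maintheorem}\label{thm:fused}
An idyll is strongly fused if and only if it is a tropical extension of an ordered Abelian group by a partial field, by the Krasner hyperfield $\K$, or by $\Sg$.
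\end{maintheorem}

Corollary~\ref{cor:fused} draws the consequences for the degree bound. For whole idylls with no further axiom, Proposition~\ref{prop:euclid} shows that Euclid's lemma for linear factors forces the addition to be that of a stringent hyperfield. We do not know whether the degree bound alone forces this (Question~\ref{q:whole}).

\subsection{Relationship to other papers}
The closest work is \cite{Gu}. Besides the linear case of Theorems~\ref{thm:mult} and~\ref{thm:lift}, it proves that stringent hyperfields satisfy the degree bound, using the classification of Bowler and Su \cite{BS}. It attributes to Baker and Lorscheid the problem of finding all hyperfields with this bound, and it ends with three questions. Is there a proof avoiding \cite{BS}? Does the converse hold? Is there an extension to idylls with an axiom like strong fusion? Theorem~\ref{thm:degree} answers the first two affirmatively, and Section~\ref{sec:beyond} addresses the third.

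Akian, Gaubert and Tavakolipour \cite{AGT} prove the formula for linear factors over semiring systems. Multiplicities of general divisors were defined by Gross and Gunn \cite[Definition~3.1]{GG}, whose focus is on linear factors in several variables. The degree bound and the passage of roots to quotients are used by Maxwell \cite{M} and by Maxwell and Smith \cite{MS} in work on Kapranov's theorem. Rowen \cite{R} studies roots and splittings in the setting of pairs.

Several ideas below are borrowed. Residual polynomials go back to Ore, and the quotients of local fields in Theorem~\ref{thm:roots} go back to Krasner. In Section~\ref{sec:lift} we solve a diagonally dominant system, of the kind treated over semirings in \cite{AGG}, in the order used by Dijkstra's algorithm. Recovering a valuation from the way one element absorbs another is the method of \cite{BS}. Theorem~\ref{thm:fused} extends the commutative case of their classification.

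\section{Idylls and Tropical Extensions}\label{sec:idylls}
\begin{definition}
An \emph{idyll} $B$ consists of an Abelian group $B^\times$ and a proper ideal $N_B$ of the semiring $\N[B^\times]$, such that $1+\epsilon\in N_B$ for exactly one $\epsilon\in B^\times$. We write $-1$ for $\epsilon$, put $B^\bullet=B^\times\cup\{0\}$, and identify $0$ with the empty sum. The members of $N_B$ are called \emph{null}.
\end{definition}

A single unit is never null, and $a-b$ is null exactly when $a=b$. We set $a\boxplus b=\{c\in B^\bullet:a+b-c\in N_B\}$ and $a\boxminus b=a\boxplus(-b)$, and we identify singletons with their elements. The equivalence $c\in a\boxplus b\iff a\in c\boxminus b$ is called reversibility. In these terms, $B$ is $n$-whole if for every sum $\alpha$ of at most $n$ terms there is $z\in B^\bullet$ with $\alpha+z$ null.

A \emph{hyperfield} is a whole idyll in which $\boxplus$ is associative and $\sum a_i$ is null exactly when $0\in a_1\boxplus\dots\boxplus a_n$. If $K$ is a field and $G\le K^\times$, then $K/G$ is a hyperfield in which a sum is null when some representatives add up to zero. In $\K=\{0,1\}$ every sum other than $1$ is null. In $\Sg=\{0,\pm1\}$ a nonempty sum is null when both signs occur. A \emph{partial field} is a group of units of a nonzero commutative ring, containing $-1$, whose null sums are those that vanish in the ring.

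\begin{definition}[\cite{Gu}]
An idyll $C$ is a \emph{tropical extension} of an ordered Abelian group $\Gamma$ by $B$ if there is a surjective homomorphism $v:C^\times\to\Gamma$ with kernel $B^\times$ such that
\begin{itemize}
\item $N_B=N_C\cap\N[B^\times]$, and
\item a sum is null if and only if the sum of its terms of least valuation is null.
\end{itemize}
\end{definition}

We put $v(0)=\infty$. For $v(c)\ge0$, let $\ev(c)=c$ if $v(c)=0$ and $\ev(c)=0$ otherwise. The map $\ev$ is multiplicative and sends null sums to null sums.

\begin{lemma}\label{lem:recognize}
Let $H$ be a hyperfield and let $v:H^\times\to\Gamma$ be a surjective homomorphism such that $1\boxplus z=1$ whenever $v(z)>0$. Then $B=\ker v\cup\{0\}$, with sums $(a\boxplus b)\cap B$, is a hyperfield, and $H$ is a tropical extension of $\Gamma$ by $B$.
\end{lemma}
\begin{proof}
In any hypersum, a term of least valuation absorbs all terms of larger valuation. So $H$ is a tropical extension by the idyll $B$ with $N_B=N_H\cap\N[B^\times]$. Applying $\ev$ shows that $B$ is whole.

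A sum $a_1+\dots+a_n$ over $B$ is null exactly when there are $0=s_0,s_1,\dots,s_n=0$ in $H$ with $s_i\in s_{i-1}\boxplus a_i$. Here all $v(s_i)\ge0$, so by applying $\ev$ we may take the $s_i$ in $B$. Thus nullity is computed by iterated addition in $B$. Since nullity does not depend on the order of the terms, that addition is associative.
\end{proof}

\section{Factoring Polynomials and Initial Forms}\label{sec:factor}
A polynomial has one coefficient from $B^\bullet$ in each degree. Coefficients outside its range of degrees are $0$.

\begin{definition}
For $f=\sum c_ix^i$, $h=\sum h_jx^j$ and $g=\sum g_kx^k$, we write $f\fac hg$ if
\begin{equation}\label{eq:rel}
-c_i+\sum_{j+k=i}h_jg_k\ \text{ is null}\tag{$R_i$}
\end{equation}
for every $i$. For $f\ne0$ and $\deg h\ge1$, let $\mult_hf$ be the largest $\ell$ for which there are $f=f_0,f_1,\dots,f_\ell$ with $f_{i-1}\fac hf_i$. We write $\mult_a$ for $\mult_{x-a}$, and call $a$ a \emph{root} if $\mult_af\geq1$.
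\end{definition}

If $0\neq f\fac hg$, then the lowest term of $f$ is the product of the lowest terms of $h$ and $g$, and likewise for highest terms. Multiplying $h$ by a unit does not change $\mult_h$. The substitution $s_i=-a^{i+1}g_i$ shows that $a\ne0$ is a root of $\sum_{i=0}^nc_ix^i$ if and only if there is a chain
\begin{equation}\label{eq:chain}
0=s_{-1},s_0,\dots,s_n=0\qquad\text{with}\qquad s_i\in s_{i-1}\boxplus c_ia^i .
\end{equation}
Over a hyperfield this says that $\sum c_ia^i$ is null \cite[Lemma~A]{BL}.

\subsection{Newton polygons}
Let $C$ be a tropical extension of $\Gamma$ by $B$, and let $0\neq f=\sum c_ix^i\in C[x]$. For $\gamma\in\Gamma\otimes\Q$ put $w_\gamma(f)=\min_i(v(c_i)+i\gamma)$. The \emph{initial form} $\In_\gamma f\in C[x]$ consists of the terms attaining this minimum. The \emph{$\gamma$-face} of $f$ is the interval of integers from the lowest to the highest exponent of $\In_\gamma f$. Finitely many faces have positive length. Taken in decreasing order of $\gamma$, they lie end to end and run from the lowest to the highest exponent of $f$.

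The Newton polygon is the graph of the convex function $\nu_f$ which equals $w_\gamma(f)-i\gamma$ on the $\gamma$-face. We have $v(c_i)\ge\nu_f(i)$, and
\begin{equation}\label{eq:face}
\nu_f(i)+i\gamma\ge w_\gamma(f),\quad\text{with equality exactly on the $\gamma$-face.}
\end{equation}
A nonconstant $h$ with $h_0\neq0$ is convex exactly when $v(h_j)=\nu_h(j)$ for $0\le j\le\deg h$.

For $a\in C^\times$, let $cx^\ell$ be the lowest term of $\In_{v(a)}f$. The residual polynomial is
\[
\res_af=(ca^\ell x^\ell)^{-1}\,(\In_{v(a)}f)(ax)\in B[x].
\]
Its degree is the length of the $v(a)$-face. The next two lemmas follow arguments in \cite[Sections~6 and~7]{Gu}. They need no wholeness.

\begin{lemma}\label{lem:res}
If $0\ne f\fac hg$ in $C[x]$, then $\res_af\fac(\res_ah)(\res_ag)$ in $B[x]$.
\end{lemma}
\begin{proof}
After substituting $x\mapsto ax$ and rescaling, we may assume $a=1$ and $w_0(h)=w_0(g)=0$. Then $v(c_i)\ge0$, since otherwise $-c_i$ would be the only term of least valuation in \eqref{eq:rel}. Applying $\ev$ gives $\ev f\fac(\ev h)(\ev g)$. The lowest term of $\ev f$ is then the product of the lowest terms of the two nonzero factors. Divide by it.
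\end{proof}

\begin{lemma}\label{lem:transfer}
If $B$ satisfies the degree bound, so does $C$. The same holds for the root bound.
\end{lemma}
\begin{proof}
The lowest exponent of $f$ is $\mult_0f$. The elements of valuation $v(a)$ are the $ab$ with $b\in B^\times$, and $\res_a(x-ab)=1-x/b$. So $\mult^C_{ab}f\le\mult^B_b\res_af$ by Lemma~\ref{lem:res}. Hence the number of roots of valuation $v(a)$, with or without multiplicity as appropriate, is at most the length of the $v(a)$-face. These lengths add up to at most $\deg f-\mult_0f$.
\end{proof}

\section{Lifting Theorem for Convex Divisors}\label{sec:lift}
\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Dividing by a power of $x$, we may assume that $f=\sum_{i=0}^nc_ix^i$ with $c_0c_n\ne0$. Let $\gamma_1>\dots>\gamma_s$ be the values for which the face of $f$ has positive length, and write the $\gamma_t$-face as $[i_{t-1},i_t]$. Each $v(a_m)$ is among the $\gamma_t$, because $\deg\res_{a_m}f\ge\deg\res_{a_m}h\ge1$. So the $\gamma_t$-faces of $h$ are intervals $[j_{t-1},j_t]$ with $0=j_0\le\dots\le j_s=d$. Put $k_t=i_t-j_t$.

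We first construct the part of $g$ that lies on its Newton polygon. If $\gamma_t=v(a_m)$, let
\[
G^{(t)}=\frac{c_{i_{t-1}}}{h_{j_{t-1}}}\,x^{k_{t-1}}\,q_m(x/a_m).
\]
Otherwise $\In_{\gamma_t}h$ is a monomial, and we let $G^{(t)}=\In_{\gamma_t}f/\In_{\gamma_t}h$. In both cases
\begin{equation}\label{eq:edge}
\In_{\gamma_t}f\fac(\In_{\gamma_t}h)\,G^{(t)},
\end{equation}
and every term $cx^k$ of $G^{(t)}$ has $v(c)+k\gamma_t=w_{\gamma_t}(f)-w_{\gamma_t}(h)$.

By \eqref{eq:edge}, the highest term of $G^{(t)}$ and the lowest term of $G^{(t+1)}$ both equal $(c_{i_t}/h_{j_t})x^{k_t}$. So the $G^{(t)}$ glue to a polynomial $G=\sum G_kx^k$ of degree $n-d$. They lie on segments joined end to end with increasing slopes. Therefore $\In_{\gamma_t}G=G^{(t)}$, and the $\gamma_t$-face of $G$ is $[k_{t-1},k_t]$.

Call $g=\sum_{k=0}^{n-d}g_kx^k$ \emph{admissible} if $g_k=G_k$ whenever $G_k\ne0$, and $v(g_k)>\nu_G(k)$ whenever $G_k=0$. An admissible $g$ has the same initial forms as $G$, so $\res_{a_m}g=q_m$. We must find one that satisfies every \eqref{eq:rel}.

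Define the \emph{height} of a nonzero term of \eqref{eq:rel} to be its valuation minus $\nu_f(i)$. Since $h$ is convex, the height of $h_jg_k$ is
\[
D(j,k)+\bigl(v(g_k)-\nu_G(k)\bigr),\qquad\text{where } D(j,k)=\nu_h(j)+\nu_G(k)-\nu_f(j+k).
\]
Suppose that $j+k\in[i_{t-1},i_t]$. Adding the inequalities \eqref{eq:face} for $h$ and $G$ at $\gamma_t$ gives
\begin{equation}\label{eq:defect}
D(j,k)\ge0,\quad\text{with equality iff } j\in[j_{t-1},j_t]\text{ and }k\in[k_{t-1},k_t].
\end{equation}
So for admissible $g$ all heights are nonnegative. The terms of height $0$ in \eqref{eq:rel} are precisely the terms of the degree $i$ relation in \eqref{eq:edge}. They do not depend on $g$, and their sum is null. Hence \eqref{eq:rel} holds automatically if it has a term of height $0$. Call $i\in[0,n]$ \emph{open} if it has none.

No $i_t$ is open, since $-c_{i_t}$ has height $0$. So an open $i$ satisfies $i_{t-1}<i<i_t$ for a unique $t$. We define its \emph{pivot} to be $k(i)=i-j_{t-1}$.

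\begin{claim}\label{cl:pivot}
For open $i$ we have $k_{t-1}<k(i)<k_t$ and $G_{k(i)}=0$. In particular, $k(i)$ is strictly increasing in $i$. Moreover, $D(i-k,k)$ is zero for $k=k(i)$ and positive for $k>k(i)$.
\end{claim}

Clearly $k(i)>k_{t-1}$. If $k(i)\ge k_t$, then $j=i-k_t$ lies in $[j_{t-1},j_t]$. The nonzero term $h_jG_{k_t}$ then has height $0$, which is impossible. So $k(i)<k_t$, and the statements about $D$ follow from \eqref{eq:defect}. Finally $G_{k(i)}=0$, because otherwise $h_{j_{t-1}}G_{k(i)}$ would have height $0$.\hfill$\diamondsuit$\medskip

Start with $g=G$ and mark all open indices as pending. As long as some pending relation has a nonzero term, perform the following step.

Choose the lexicographically least pair $(\mu,i)$ such that $i$ is pending and \eqref{eq:rel} has a term of height $\mu$. Note that $\mu>0$. The coefficient $g_{k(i)}$ is still zero, so at most $d+1$ terms have height $\mu$. Dividing by one of them turns these terms into a sum over $B$. By $(d+1)$-wholeness there is $z$, either zero or of height $\mu$, whose addition makes their sum null. Set $g_{k(i)}=z/h_{j_{t-1}}$ and mark $i$ as finished.

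If $z\ne0$, then $v(g_{k(i)})-\nu_G(k(i))=\mu$, so $g$ remains admissible. After the step, the terms of least height in \eqref{eq:rel} have height $\mu$ and form a null sum.

\begin{claim}
Later steps add to \eqref{eq:rel} only terms of height greater than $\mu$.
\end{claim}

Suppose that the step at $(\mu,i)$ adds a term of height $\lambda$ to the relation with open index $i'\ne i$. Then $\lambda\ge\mu$. If $i'<i$, then $k(i)>k(i')$, and Claim~\ref{cl:pivot} gives $\lambda>\mu$. In either case $(\lambda,i')>(\mu,i)$ lexicographically. Applying this to pending indices shows that the chosen pairs strictly increase. So if a later step, at $(\mu'',i'')$, adds a term of height $\lambda$ to \eqref{eq:rel}, then $(\lambda,i)>(\mu'',i'')>(\mu,i)$. Thus $\lambda>\mu$.\hfill$\diamondsuit$\medskip

The process stops, since each step finishes one index. At that point the finished relations hold by the second claim, and the pending ones hold because they are empty sums.
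\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Applying Lemma~\ref{lem:res} to a chain of factorizations gives the inequality $\le$. Conversely, suppose that all the residual multiplicities are at least $\ell\ge1$. Choose quotients $q_m$ with $\mult_{\res_{a_m}h}q_m\ge\ell-1$, and lift them to $g$ by Theorem~\ref{thm:lift}. By induction on $\ell$ we have $\mult_hg\ge\ell-1$. So $\mult_hf\ge\ell$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Suppose that $\Gamma\neq0$.
\begin{enumerate}
\item If a nonconstant $h$ has $h_0\ne0$ and is not convex, then some $f$ has the same initial forms as $h$ but $\mult_hf=0\neq\mult_hh$.
\item If $B$ is not whole, the formula of Theorem~\ref{thm:mult} fails for $h=x-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Some $j$ with $0<j<\deg h$ has $v(h_j)>\nu_h(j)$. Obtain $f$ by replacing $h_j$ with a different element, possibly $0$, of valuation greater than $\nu_h(j)$. A factorization $f\fac hg$ would force $g=1$ and hence $f=h$.

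(2) Suppose that $b\boxplus b'$ is empty in $B$, and take $t\in C^\times$ with $v(t)>0$. The polynomial $f=tb+tb'x+x^2-x^3$ has $\res_1f=1-x$. But a chain \eqref{eq:chain} for the root $1$ would give $\ev(s_1/t)\in b\boxplus b'$.
\end{proof}

\section{Hyperfields}\label{sec:hyper}
Throughout this section $H$ is a hyperfield.

\subsection{The degree bound}
Quotients by $x-a$ are not unique. However, quotients by two linear factors have a common quotient as soon as one particular difference is single-valued.

\begin{lemma}\label{lem:diamond}
Let $a\ne b$ be such that $a\boxminus b$ is a singleton. If $f\fac(x-a)g$ and $f\fac(x-b)h$, then there is $k\in H[x]$ with $g\fac(x-b)k$ and $h\fac(x-a)k$.
\end{lemma}
\begin{proof}
Write $a\boxminus b=\delta\neq0$. The coefficient of $x^i$ in $f$ lies in both $g_{i-1}\boxminus ag_i$ and $h_{i-1}\boxminus bh_i$. So $g_{i-1}-ag_i-h_{i-1}+bh_i$ is null. By associativity we can choose
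\[
e_{i-1}\in(g_{i-1}\boxminus h_{i-1})\cap(ag_i\boxminus bh_i)\qquad\text{for all }i\in\Z.
\]
These elements vanish for negative and for large indices, so $k=\sum\delta^{-1}e_ix^i$ is a polynomial.

Reversibility gives $-bh_i\in e_{i-1}\boxminus ag_i$ and $h_i\in g_i\boxminus e_i$. Since $\delta g_i$ is the only element of $ag_i\boxminus bg_i$,
\[
e_{i-1}\boxminus be_i\boxminus\delta g_i=(e_{i-1}\boxminus ag_i)\boxplus b(g_i\boxminus e_i)\supseteq(-bh_i)\boxplus bh_i\ni0 .
\]
This says that $g\fac(x-b)k$. Exchanging $(a,g)$ with $(b,h)$ negates $\delta$ and every $e_i$, so it leaves $k$ unchanged. Thus $h\fac(x-a)k$ as well.
\end{proof}

\begin{lemma}\label{lem:inherit}
With $a,b$ as above, $0\neq f\fac(x-a)g$ implies $\mult_bg\ge\mult_bf$.
\end{lemma}
\begin{proof}
Use induction on $\ell=\mult_bf$. If $\ell\ge1$, choose $f\fac(x-b)h$ with $\mult_bh=\ell-1$, and take $k$ from Lemma~\ref{lem:diamond}. Since $h\fac(x-a)k$, induction gives $\mult_bk\ge\ell-1$. Since $g\fac(x-b)k$, we get $\mult_bg\ge\ell$.
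\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $u\ne1$, let $p,p'$ be distinct elements of $1\boxminus u$, and put $w=p'/p$. Then the sets $\{1,uw\}$ and $\{u,w\}$ are disjoint, and some quadratic $f$ satisfies both $f\fac(x-1)(x-uw)$ and $f\fac(x-u)(x-w)$.
\end{lemma}
\begin{proof}
The elements $u,p,p'$ are nonzero, and disjointness follows from $u,w\ne1$. We have
\[
0\in p'\boxminus wp\subseteq(1\boxminus u)\boxminus w(1\boxminus u)=(1\boxplus uw)\boxminus(u\boxplus w).
\]
So there is $s\in(1\boxplus uw)\cap(u\boxplus w)$. Take $f=x^2-sx+uw$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
(1) Use induction on $\deg f$. If some $a\in A$ is a root, choose $f\fac(x-a)g$ with $\mult_ag=\mult_af-1$. By Lemma~\ref{lem:inherit},
\[
\sum_{b\in A}\mult_bf\le1+\sum_{b\in A}\mult_bg\le1+\deg g=\deg f.
\]
(2) After scaling, some $1\boxminus u$ with $u\neq1$ has two elements. For the quadratic of Lemma~\ref{lem:quadratic}, each of the two disjoint sets contributes at least $2$ to the total multiplicity.
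\end{proof}

\subsection{Counting roots without multiplicity}
\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Clearly (1) implies (2).

\emph{(3) implies (1).} By Theorem~\ref{thm:degree} and Lemma~\ref{lem:transfer}, it suffices to treat the five listed hyperfields. The first three have only two units. Remove a power of $x$ from $f$ so that the constant term is nonzero. The bound is then clear both in degree at most $1$ and in degree at least $2$.

The other two have the form $K/(1+\varpi^2O)$, where $O\subset K$ is a discrete valuation ring with uniformizer $\varpi$ and residue field $\F_2$. There are two elements $a,au$ of each valuation, where $u=1+\varpi$. It suffices to bound the number of roots of valuation $\gamma$ by the length of the $\gamma$-face. This is clear if the length is $0$ or at least $2$.

Suppose that the face is $\{i,i+1\}$ and that both $a$ and $au$ are roots. Choose representatives in $K$, and scale so that all $y_j=c_ja^j$ lie in $O$, with only $y_i$ and $y_{i+1}$ units. Then $\sum y_j\equiv\sum y_ju^j\equiv0\pmod{\varpi^2}$. But $u^j\equiv1+j\varpi$, so the two sums differ by $(2i+1)\varpi\not\equiv0$, a contradiction.

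\emph{(2) implies (3).} Suppose that $H$ is not stringent. In Lemma~\ref{lem:quadratic}, condition (2) forces $uw=1$ and $u=w$. So whenever $u\ne1$ and $1\boxminus u$ is not a singleton, we have $u^2=1$ and $1\boxminus u=\{p,pu\}$ for some $p$. Fix such $u$ and $p$. Every square root of $1$ is a root of $x^2-1$, so $U=\{1,u\}$ is the set of all of them. In particular $-1\in U$, and
\[
1\boxminus u=u\boxminus1=pU,\qquad a\boxplus b\text{ is a singleton unless }b\in aU.
\]

Let $\m=\{z\in H^\times:1\boxplus z=1\boxminus z=1\}$. It is disjoint from $U$, because neither $1\boxminus1$ nor $1\boxminus u$ equals $\{1\}$. By reversibility, $\m=(1\boxminus1)\setminus(U\cup\{0\})$. It is closed under multiplication, since for $z,z'\in\m$ we have
\[
1\boxplus(\pm zz')=1\boxplus z\boxplus(\pm zz')=1\boxplus z=1 .
\]
Also by reversibility, for $y\in H^\times\setminus U$,
\begin{equation}\label{eq:inU}
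1\boxplus y\in U\iff y\in\m\cup pU,\qquad\text{and}\qquad 1\boxplus y=1\iff y\in\m .
\end{equation}

\emph{Case 1: $p\in U$.} For $y\in H^\times\setminus U$, associativity gives
\begin{equation}\label{eq:caseone}
\{y\boxplus1,\ y\boxplus u\}=(y\boxplus1)\boxminus u=(y\boxplus u)\boxminus1 .
\end{equation}
If $y\in\m$, this set is $U$, so $y\boxplus u=u$ and $uy\in\m$. Thus $U\m=\m$. If $y\notin\m$, then $y\boxplus1\notin U$, so the set is a singleton and $y\boxplus1=y\boxplus u$. The last expression in \eqref{eq:caseone} then contains $y$. Hence $y\boxplus1=y$ and $y^{-1}\in\m$.

It follows that the image of $\m$ is the set of positive elements of a total order on $H^\times/U$. By Lemma~\ref{lem:recognize}, $H$ is a tropical extension by a hyperfield $B=\{0,1,u\}$ in which $1\boxminus u=U$. If $-1=u$, then $1\boxplus1=\{\pm1\}$ and $1\boxminus1=B$, which is the table of $\F_7/(\F_7^\times)^2$. If $-1=1$, then $1\boxplus1$ is $\{0,u\}$ or $B$. These are the tables for $q=5$ and $q=9$.

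\emph{Case 2: $p\notin U$.} For $q\in pU=u\boxminus1$ we have $1\boxplus q=u$. Multiplying by $u$ shows that also $u\boxplus q=1$ for all $q\in pU$. So $1\boxplus q\boxplus q'=1$ for $q,q'\in pU$. Since $pU$ is closed under negation, every nonzero element of $q\boxplus q'$ lies in $\m$. In particular,
\[
p^2U=p\boxminus pu\subseteq\m,\qquad p\m\subseteq(p\boxminus p)\setminus\{0\}\subseteq\m .
\]

Next, if $1\boxplus b$ is a single nonzero element $y$, then $y\boxplus(\pm z)=y$ for $z\in\m$, so $\m\subseteq y\m$. Taking $b=p$ gives $u\m=\m$. Hence $\n=\m\cup pU$ is stable under $U$, is disjoint from $U$, and satisfies $\n\n\subseteq\m$. For a unit $y\notin U\cup\n$, the element $w=1\boxplus y$ is not in $U$ by \eqref{eq:inU}. So $1\boxminus w$ is the singleton $-y$, and we conclude that
\begin{equation}\label{eq:contain}
\m\subseteq y\m\qquad\text{for all }y\in H^\times\setminus(U\cup\n).
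\end{equation}

Suppose that neither $y$ nor $y^{-1}$ lies in $U\cup\n$. Then $y\m=\m$. As $p\notin\m$, we get $yp\notin\m$. Also $yp\notin U\cup pU$, since $y^{-1}\notin pU$ and $y\notin U$. By \eqref{eq:contain}, $p^2\in\m\subseteq yp\m=p\m$. This gives $p\in\m$, a contradiction.

So $\n$ defines a total order on $H^\times/U$. The class of $p$ is its least positive element, since $\n\n\subseteq\m$, and so it generates a convex subgroup. Let $\Gamma$ be the quotient by this subgroup. Elements with positive image in $\Gamma$ lie in $\m$. By Lemma~\ref{lem:recognize}, $H$ is a tropical extension of $\Gamma$ by a hyperfield $B$ with $B^\times=U\times p^{\Z}$.

No $z\in U$ lies in $1\boxminus1$, for otherwise $zu=z\boxplus p\in(1\boxplus p)\boxminus1=pU$. So addition in $B$ is determined, after scaling, by the element $-1\in U$ and the rules
\begin{gather*}
1\boxplus z=1\quad(z\in p^kU,\ k\ge2),\qquad 1\boxplus z=u\quad(z\in pU),\\
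1\boxminus u=pU,\qquad 1\boxminus1=\{0\}\cup\bigcup_{k\ge2}p^kU .
\end{gather*}
The same rules hold in $K/(1+\varpi^2O)$ with $p=\varpi$ and $u=1+\varpi$, because there $1\boxplus z$ is the image of $1+z+\varpi^2O$ for $z\in O$. We have $-1=u$ for $K=\Q_2$ and $-1=1$ for $K=\F_2((t))$. So $B$ is one of these two hyperfields.
\end{proof}

\section{Beyond Hyperfields}\label{sec:beyond}
\subsection{Strong fusion}
\begin{definition}[\cite{BZ}]
An idyll is \emph{strongly fused} if, for all formal sums $\alpha,\beta,\gamma$ with $\gamma$ not null, the nullity of $\alpha+\gamma$ and $\beta-\gamma$ implies that of $\alpha+\beta$.
\end{definition}

The axiom in \cite{BZ} also covers $\gamma=0$. That case is automatic for idylls.

\begin{proof}[Proof of Theorem~\ref{thm:fused}]
Partial fields and stringent hyperfields, including $\K$ and $\Sg$, are strongly fused \cite{BZ}. To see that tropical extension preserves the axiom, take $\alpha,\beta,\gamma$ as in the definition. Since $\gamma$ is not null, neither is its part of least valuation. So the least valuation $\mu$ in $\alpha+\beta$ is at most the least valuation in $\gamma$. Denote the parts of valuation $\mu$ by a subscript. Then $\alpha_\mu+\gamma_\mu$ and $\beta_\mu-\gamma_\mu$ are null, and $\gamma_\mu$ is empty or not null. After rescaling, the axiom shows that $\alpha_\mu+\beta_\mu$ is null. Hence so is $\alpha+\beta$.

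Conversely, let $C$ be strongly fused. The axiom gives a substitution rule: if $\gamma$ is not null, $c\in C^\times$ and $c-\gamma$ is null, then
\begin{equation}\label{eq:subst}
\alpha+\gamma\in N_C\iff\alpha+c\in N_C .
\end{equation}
Let $M=\{b\in C^\times:1-1+b\in N_C\}$, so that $M=-M$, and let $\m=M\setminus\{\pm1\}$. For $b\in\m$ and $a\in C^\times$, take $\gamma=a+ab$ and $c=a$ in \eqref{eq:subst} to get
\begin{equation}\label{eq:absorb}
\alpha+a+ab\in N_C\iff\alpha+a\in N_C .
\end{equation}
If $b$ and $b^{-1}$ were both in $\m$, then \eqref{eq:absorb} would let us delete $1$ from the null sum $1-1+b$, giving $b=1$. So $\m\cap\m^{-1}=\emptyset$.

Let $b\in M$ and $c\in C^\times\setminus M$. The sum $\gamma=1-1+c$ is not null, while $c-\gamma$ and $b-c+\gamma$ are. By \eqref{eq:subst}, $b-c+c$ is null. Since $b\neq\pm c$, we obtain
\begin{equation}\label{eq:ratio}
b\in M,\ c\notin M\implies b/c\in\m .
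\end{equation}
Let $O=\{c\in C^\times:c^{-1}\notin\m\}$. By \eqref{eq:ratio}, $c\m\subseteq\m$ for $c\in O$. Conversely, $c\m\subseteq\m$ implies $c\in O$, because $1\notin\m$. So $O$ is a monoid, and $O\cup O^{-1}=C^\times$.

Put $G=O\cap O^{-1}$. Then $C^\times/G$ is totally ordered, and the elements with positive image are those of $\m$. By \eqref{eq:absorb}, $C$ is a tropical extension by the idyll $B$ with $B^\times=G$ and $N_B=N_C\cap\N[G]$. It remains to identify $B$.

\emph{Case 1: $1\in M$.} Taking $b=1$ in \eqref{eq:ratio} shows that $G=\{\pm1\}$. If $-1=1$, then $1+1$ and $1+1+1$ are null, so $B=\K$. Otherwise $1+1$ is not null but $1-(1+1)$ is. By \eqref{eq:subst}, repeated terms may then be deleted from any sum, so $B=\Sg$.

\emph{Case 2: $1\notin M$.} Now $M\cap G=\emptyset$, so $c+a-a$ is never null for $a,c\in G$. Applying \eqref{eq:subst} to this sum, with $c$ a term of $\alpha$, shows that
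\[
\alpha+a-a\in N_B\implies\alpha\in N_B .
\]
(For empty $\alpha$ this is trivial.) The map $\N[G]\to\Z[G]/(1+\epsilon)$ is surjective, so the image of $N_B$ is an ideal. Let $R$ be the quotient by that ideal. If $\alpha$ vanishes in $R$, then $\alpha+(1+\epsilon)\rho=\beta+(1+\epsilon)\rho'$ for some $\beta\in N_B$ and $\rho,\rho'\in\N[G]$. Hence $\alpha\in N_B$. So the null sums are exactly those which vanish in $R$. In particular $R\ne0$ and $G$ embeds in $R^\times$. Thus $B$ is a partial field.
\end{proof}

\begin{corollary}\label{cor:fused}
A strongly fused idyll satisfies the degree bound if it is whole, or if no product $(1-a_1)\cdots(1-a_k)$ with units $a_i\ne1$ is null.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:fused} and~\ref{thm:degree} and Lemma~\ref{lem:transfer}, it suffices to treat a partial field $G\subseteq R^\times$. Both hypotheses pass to it, the first by applying $\ev$. A whole partial field is a field. Under the second hypothesis, $R$ has a prime ideal containing no $1-a$ with $a\in G\setminus\{1\}$. Then $G$ injects into the residue field at that prime. Factorizations map to factorizations, so the bound follows from the one for fields.
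\end{proof}

\begin{example}
For general idylls, neither of strong fusion and the degree bound implies the other. The partial field $(\Z/8)^\times\subset\Z/8$ is strongly fused, but $x^2-1\fac(x-a)(x+a)$ for all four units $a$.

In the other direction, enlarge the null ideal of $\Q$ by all sums of at least four terms. Multiplicities of roots involve only three-term sums, so the degree bound persists. Strong fusion fails for $\alpha=\gamma=1+1$ and the one-term sum $\beta=2\in\Q^\times$.
\end{example}

\subsection{Whole idylls}
The last example shows that conditions on roots can constrain only the operation $\boxplus$. With that understood, the property behind our proof of the degree bound characterizes stringent hyperfields among all whole idylls, and associativity need not be assumed.

\begin{proposition}\label{prop:euclid}
For a whole idyll $B$ the following are equivalent.
\begin{enumerate}
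\item The operation $\boxplus$ makes $B^\bullet$ a stringent hyperfield.
\item If $0\ne f\fac(x-a)g$ and $b\ne a$, then $\mult_bg\ge\mult_bf$.
\item If $0\ne f\fac(x-a)g$, then every root $b\neq a$ of $f$ is a root of $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:inherit} shows that (1) implies (2), and (2) clearly implies (3). Assume (3). Write $[X,Y\mid Y',X']$ if some $s\in X\boxplus Y$ has $-s\in Y'\boxplus X'$. Let $b\in B^\times\setminus\{1\}$ and $p,p'\in1\boxminus b$. We claim that
\begin{equation}\label{eq:key}
[pA,Y\mid-bY,p'Z]\implies A+Y+Z\in N_B .
\end{equation}
We may assume that $g=A+Yb^{-2}x^2+Zb^{-4}x^4$ is nonzero. The product $f=(1-x)g$ has at most one term in each degree, and its terms at $b$ are $A,-bA,Y,-bY,Z,-bZ$. If $s$ witnesses the hypothesis, then
\[
0,\ A,\ pA,\ s,\ -p'Z,\ bZ,\ 0
\]
is a chain \eqref{eq:chain}. So $b$ is a root of $f$, and hence of $g$. A chain for $g$ shows that $A+Y+Z$ is null.

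Taking $(A,Y,Z)=(p',0,-p)$ in \eqref{eq:key} gives $p=p'$, which is stringency. Associativity amounts to the implication
\[
[X,Y\mid Y',X']\implies[Y,Y'\mid X,X'].
\]
If an entry is zero, both sides say that the other three have a null sum. If $Y'=-Y$ and $X'=-X$, the conclusion holds with $s=0$. By symmetry, we may therefore assume that all entries are nonzero and $Y'\ne-Y$. Put $b=-Y'/Y$ and take $p\in1\boxminus b$, which exists by wholeness. Apply \eqref{eq:key} with $p'=p$, $A=X/p$ and $Z=X'/p$. It shows that $X+pY+X'$ is null. As $pY\in Y\boxplus Y'$, we are done.
\end{proof}

\subsection{Some open questions}
\begin{question}\label{q:whole}
If a whole idyll satisfies the degree bound, must $\boxplus$ be associative? By Theorem~\ref{thm:degree} it would then be stringent.
\end{question}

\begin{question}
For a hyperfield $H$, what is the supremum of $\sum_a\mult_af/\deg f$ over nonconstant $f$? Theorem~\ref{thm:degree} shows that it is either $1$ or at least $2$, and the three finite hyperfields of Theorem~\ref{thm:roots} attain $2$.
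\end{question}

\end{document}
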